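\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Matrix $p$-norms encode the independence number:\\ a short proof of NP-hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hendrickx and Olshevsky that, for rational $p>1$ other than $2$, it is NP-hard to approximate the $p$-norm of a matrix with entries in $\{-1,0,1\}$ to inverse polynomial relative error. For $1<p<2$, we associate with every graph an explicit matrix whose $p$-norm determines the independence number of the graph. The analysis consists of one tangent-line bound and one application of H\"older's inequality.
\end{abstract}

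\section{Introduction}

For a real matrix $A$, let
\[
\|A\|_p=\max_{\|x\|_p=1}\|Ax\|_p .
\]
An algorithm \emph{computes the $p$-norm to relative error $\epsilon$} if, given a square rational matrix $A$ and a rational $\epsilon>0$, it returns a rational $r$ with
\[
(1-\epsilon)\|A\|_p\le r\le(1+\epsilon)\|A\|_p .
\]
The exponent $p$ is fixed, and time is measured in bit operations. Efficient algorithms exist for $p=1,2,\infty$. Hendrickx and Olshevsky \cite{HO10} showed that every other rational exponent is hard.

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$ be rational, with $p\ne2$. If some algorithm computes the $p$-norm of $N\times N$ matrices with entries in $\{-1,0,1\}$ to relative error $\epsilon$ in time polynomial in $N$ and $1/\epsilon$, then $P=NP$.
\end{theorem}

The purpose of this note is to give a simpler proof. From complexity theory we use only the following form of Karp's theorem \cite{K72}: given a graph $G$ and an integer $k$, it is NP-complete to decide whether $\alpha(G)\ge k$. Here $\alpha(G)$ is the largest size of an independent set, that is, of a set of pairwise nonadjacent vertices.

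\subsection{Previous work}

The first hardness results concerned the mixed norms $\max_{\|x\|_p=1}\|Ax\|_q$. Rohn \cite{R00} treated $(p,q)=(\infty,1)$, and Steinberg \cite{S05} treated all $q<p$.

The proof of Theorem \ref{thm:main} in \cite{HO10} takes $p>2$ and reduces from maximum cut. It uses heavily weighted rows $e_i\pm e_j$ to push a maximizer toward $\{-1,1\}^n$. It then bounds the distance from the maximizer to this set, bounds the loss caused by rounding, and finally replaces the weights by repeated rows. Bhaskara and Vijayaraghavan \cite{BV11} independently proved hardness of approximation within every constant factor. Their reduction also works with $p>2$ and vectors of signs, and starts from the gap version of maximum cut, hence from the PCP theorem. Bhattiprolu, Ghosh, Guruswami, Lee and Tulsiani \cite{BGGLT23} gave another proof of constant-factor hardness, by a randomized reduction that uses label cover and embeddings of $\ell_2$ into $\ell_p$.

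We borrow the rows $e_i\pm e_j$, and the device of repeating rows, from \cite{HO10}. We use them for $p<2$, where they control the \emph{support} of a vector. The underlying fact is classical: it is Clarkson's inequality \cite{C36}, whose equality case detects disjoint supports, as in Lamperti's work on isometries \cite{L58}. The idea of reading $\alpha(G)$ from a continuous optimization problem, by spreading mass evenly over an independent set, goes back to Motzkin and Straus \cite{MS65}. To our knowledge, the resulting reduction is new. It needs no estimate on the location of a maximizer, no rounding to a vector of signs and no gap theorem, and its matrix has entries in $\{-1,0,1\}$ from the start.

\subsection{Outline}

In Section \ref{sec:matrix} we build a matrix $B$ for which $\|Bx\|_p/\|x\|_p$ is largest exactly when the support of $x$ is independent. In Section \ref{sec:proof} we stack many copies of $B$ and add one row of ones, which rewards large supports. The norm of this matrix determines $\alpha(G)$, and Theorem \ref{thm:main} follows. Section \ref{sec:remarks} contains some extensions.

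\section{A matrix that detects independent sets}\label{sec:matrix}

Fix $1<p<2$, and for real $a,b$ put
\[
D(a,b)=2|a|^p+2|b|^p-|a+b|^p-|a-b|^p .
\]
Clearly $D(a,b)=0$ if $ab=0$. The following form of Clarkson's inequality shows that $D$ is positive otherwise.

\begin{lemma}\label{lem:clarkson}
For all real $a,b$, we have $D(a,b)\ge(2-p)\min(|a|,|b|)^p$.
\end{lemma}

\begin{proof}
By symmetry and scaling, assume that $a=1$ and $|b|\le1$. The concave function $t^{p/2}$ lies below its tangent at $1$, so $t^{p/2}\le1+\frac p2(t-1)$ for $t\ge0$. Taking $t=(1+b)^2$ and $t=(1-b)^2$ and adding gives
\[
|1+b|^p+|1-b|^p\le2+pb^2\le2+p|b|^p. \qedhere
\]
\end{proof}

Now let $G=(\{1,\dots,n\},E)$ be a simple graph in which vertex $i$ has degree $d_i$, and let $e_1,\dots,e_n$ be the standard unit row vectors. The matrix $B$ has the following rows:
\begin{itemize}
\item $e_i+e_j$ and $e_i-e_j$, for each edge $\{i,j\}$ with $i<j$;
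\item $2(n-d_i)$ copies of $e_i$, for each vertex $i$.
\end{itemize}
Every column has exactly $2n$ nonzero entries, so $B$ has at most $2n^2$ rows. Summing over the rows, we get
\begin{equation}\label{eq:B}
\|Bx\|_p^p=2n\|x\|_p^p-\sum_{\{i,j\}\in E}D(x_i,x_j).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first bound the norm of the matrix used in the reduction.

\begin{proposition}\label{prop:main}
Let $1<p<2$, let $G$ be a graph on $n$ vertices with $\alpha=\alpha(G)$, and let $K\ge2n^2/(2-p)$ be an integer. Let $Z$ consist of $K$ copies of $B$, stacked vertically, followed by the row $(1,\dots,1)$. Then
\[
\alpha^{p-1}\;\le\;\|Z\|_p^p-2nK\;\le\;\left(\alpha+\tfrac12\right)^{p-1}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:B}, every $x$ with $\|x\|_p=1$ satisfies
\begin{equation}\label{eq:Z}
\|Zx\|_p^p-2nK=\Big|\sum_i x_i\Big|^p-K\sum_{\{i,j\}\in E}D(x_i,x_j).
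\end{equation}
For the lower bound, let $x$ equal $\alpha^{-1/p}$ on a largest independent set and $0$ elsewhere. Every $D(x_i,x_j)$ in \eqref{eq:Z} vanishes, and the right side equals $\alpha^{p-1}$.

For the upper bound, take any $x$ with $\|x\|_p=1$. On each edge, mark the endpoint at which $|x_i|$ is smaller, breaking ties arbitrarily. Let $S$ be the set of marked vertices, and put $s=\sum_{i\in S}|x_i|^p$. Each vertex of $S$ is marked by at least one edge, so Lemma \ref{lem:clarkson} gives
\begin{equation}\label{eq:loss}
K\sum_{\{i,j\}\in E}D(x_i,x_j)\ge K(2-p)s\ge2n^2s .
\end{equation}
Put $w_i=1/(2n)$ for $i\in S$ and $w_i=1$ otherwise, and let $W=\sum_iw_i\le n$. The unmarked vertices form an independent set, so $W\le\alpha+\frac12$. H\"older's inequality, applied to the products $w_i^{1-1/p}\cdot w_i^{1/p-1}x_i$, yields
\begin{equation}\label{eq:gain}
\Big|\sum_ix_i\Big|^p
\le W^{p-1}\sum_iw_i^{1-p}|x_i|^p
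\le W^{p-1}+(2nW)^{p-1}s
\le\left(\alpha+\tfrac12\right)^{p-1}+2n^2s .
\end{equation}
Substituting \eqref{eq:loss} and \eqref{eq:gain} into \eqref{eq:Z} completes the proof.
\end{proof}

It remains to check that an inverse polynomial relative error is enough to recover $\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $1/p+1/p'=1$, then $\|A\|_p=\|A^T\|_{p'}$, since both are the maximum of $y^TAx$ over $\|x\|_p=\|y\|_{p'}=1$. We may therefore assume that $1<p<2$.

Given a graph $G$ on $n$ vertices and an integer $1\le k\le n$, form $Z$ with $K=\lceil2n^2/(2-p)\rceil$. It has $O(n^4)$ rows and entries in $\{-1,0,1\}$. Appending zero columns makes it square without changing its norm. Put
\[
T=\|Z\|_p^p-2nK-k^{p-1},\qquad g=\frac{p-1}{2n}.
\]
The mean value theorem gives $k^{p-1}-(k-\frac12)^{p-1}\ge\frac{p-1}{2}k^{p-2}\ge g$. Hence, by Proposition \ref{prop:main},
\[
T\ge0\quad\text{if }\alpha(G)\ge k,\qquad\qquad T\le-g\quad\text{if }\alpha(G)\le k-1 .
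\]

Run the assumed algorithm on $Z$ with $\epsilon=g/(50nK)$, so that $1/\epsilon=O(n^4)$, and let $r$ be its output. Proposition \ref{prop:main} also gives $\|Z\|_p^p\le3nK$, and $|(1\pm\epsilon)^p-1|\le3\epsilon$, so
\[
\big|r^p-\|Z\|_p^p\big|\le9nK\epsilon<g/5 .
\]
As $p$ is a fixed rational, bisection finds $r^p$ and $k^{p-1}$ to within $g/10$ in polynomial time. We then know $T$ with error less than $g/2$, which decides whether $\alpha(G)\ge k$. Thus $P=NP$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof shows why the exponents $1$ and $2$ are exceptional: at $p=2$ the function $D$ vanishes identically, and at $p=1$ the quantity $\alpha^{p-1}$ does not depend on $\alpha$. We close with three further observations, none of which was needed above.

\begin{itemize}
\item \emph{Size of the reduction.} The dimension of $Z$ and the value of $1/\epsilon$ are both $O(n^4)$, with $p$ affecting only the constants. For $p>2$, the reduction in \cite{HO10} has more than $n^{8p}$ rows and takes $1/\epsilon$ of order $n^{8p+11}$. That paper raises the possibility of a reduction with a milder dependence on $n$ and $p$, and ours is one.

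\item \emph{Irrational exponents.} Theorem \ref{thm:main} holds for every real $p\in(1,\infty)$ other than $2$, computable or not. Assume again that $p<2$. Let $G'$ be two disjoint copies of $G$, and let $n$ now denote its number of vertices. Let $H$ be a clique together with $2k-2$ isolated vertices, on $n$ vertices in all, so that $\alpha(H)=2k-1$. Form the matrices of $G'$ and $H$ with the same $K=Cn^2$, where $C\ge2/(2-p)$ is a fixed integer. Since $\alpha(G')=2\alpha(G)$ is even, Proposition \ref{prop:main} shows that the $p$th powers of their norms differ by at least $g=(p-1)/(2n)$, and that $G'$ has the larger norm exactly when $\alpha(G)\ge k$. So it suffices to compare the two outputs of the algorithm at $\epsilon=1/(C'n^4)$, for a large fixed integer $C'$.

\item \emph{Constant factors.} With the PCP theorem, the same construction recovers the constant-factor hardness of the $p$-norm proved in \cite{BV11}. By \cite{ALMSS98,PY91}, there are constants $d$ and $0<b<a<1$ for which it is NP-hard to distinguish $\alpha\ge an$ from $\alpha\le bn$ in graphs of maximum degree at most $d$. Use $2(d-d_i)$ copies of $e_i$ in $B$, replace the weight $1/(2n)$ by $\delta=(a-b)/2$, and take $K=\lceil(n/\delta)^{p-1}/(2-p)\rceil$. The proof of Proposition \ref{prop:main} then gives
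\[
\alpha^{p-1}\le\|Z\|_p^p-2dK\le(\alpha+\delta n)^{p-1}.
\]
Since $K=O(n^{p-1})$, the norms in the two cases differ by a factor bounded away from $1$. As in \cite{BV11}, the identity $\|Z\otimes Z\|_p=\|Z\|_p^2$ raises this factor above any constant, and the entries remain in $\{-1,0,1\}$.
\end{itemize}

\end{document}
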